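\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zd}{\mathbb{Z}[\delta]}
\newcommand{\Dn}{\widetilde{D}_{n+2}}
\newcommand{\TLD}{\mathrm{TL}(\Dn)}
\newcommand{\DD}{\mathbb{D}(\Dn)}
\newcommand{\ad}{\mathtt{ad}(\Dn)}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\lob}{\mathcal{L}_\bullet}
\newcommand{\loc}{\mathcal{L}_\circ}
\newcommand{\locb}{\mathcal{L}_\bullet^{\circ}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{A Direct Proof of the Diagram Calculus for the\\ Affine Temperley--Lieb Algebra of Type $D$}
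\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a Coxeter group of affine type $\widetilde D$. Biagioli, Fatabbi and Sasso realized its generalized Temperley--Lieb algebra by decorated diagrams, matching the monomial basis with the admissible diagrams. We give a short proof of their theorem, including the statements on lengths and families. When the decorations are pulled to the side walls and the edges are tightened, a diagram splits into vertical slices from which the corresponding fully commutative element can be read.
\end{abstract}

\section{Introduction}

The algebra of Temperley and Lieb \cite{TL} can be described by planar diagrams \cite{Kauffman} or as a quotient of the Hecke algebra of type $A$ \cite{Jones}. Graham \cite{Graham} extended the second description to all Coxeter groups, which raised the problem of extending the first. Green \cite{Green} solved it in types $B$ and $D$, Fan and Green \cite{FG} in type $\widetilde A$, and Ernst \cite{ErnstI,ErnstII} in type $\widetilde C$. Type $\widetilde D$ is due to Biagioli, Fatabbi and Sasso \cite{BFS24,BFS}.

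Fix $n\ge2$. The Coxeter graph of type $\Dn$ is the path $s_1,s_2,\dots,s_{n+1}$, with a further vertex $s_0$ joined to $s_2$ and a further vertex $s_{n+2}$ joined to $s_n$. The unital $\Zd$-algebra $\TLD$ has generators $b_0,\dots,b_{n+2}$ and relations
\begin{enumerate}
\item[(d1)] $b_i^2=\delta b_i$;
\item[(d2)] $b_ib_j=b_jb_i$ when $s_i$ and $s_j$ are not neighbors;
\item[(d3)] $b_ib_jb_i=b_i$ when $s_i$ and $s_j$ are neighbors.
\end{enumerate}
The main theorem of \cite{BFS24} identifies $\TLD$ with an algebra $\DD$ of decorated diagrams and describes a basis of $\DD$. The original proof starts from the classification of fully commutative heaps in \cite{BJN}. It factors a diagram by induction on its length, choosing a suitable edge at each step and applying a cut and paste operation. Biagioli, Costantini and Sasso \cite{BCS} found a second proof of faithfulness, which rests on a classification of the star irreducible elements.

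We invert the representation directly, with no induction on diagrams, descents or star reductions. Apart from an explicit list of zigzags and paths, a fully commutative element is an alternating word with at most two peaks inserted, and each peak just adds a loop to the diagram. An alternating word is determined by the number of letters in each column and by which of two adjacent columns comes first. In the diagram, these data are the numbers of crossings with vertical lines and the directions in which the edges leave the north nodes. This one observation gives injectivity, surjectivity and the length formula. The only results we quote are Stembridge's criterion and Newman's lemma.

Several ideas come from earlier work. Section~\ref{sec:fc} reproves, in the form we need, the classification of Biagioli, Jouhet and Nadeau \cite{BJN}, who also encode alternating heaps by the data just mentioned. Crossings with vertical lines are counted in \cite{FG}. Letters attached to the walls come from the blob and two-boundary algebras \cite{MS,dGN}. Lemma~\ref{lem:basis} is the usual diamond lemma argument of \cite{ErnstI,BFS}. The closest approach is that of Biagioli, Calussi and Fatabbi \cite{BCF} in type $\widetilde C$, who follow paths through alternating heaps and invert Ernst's map by means of a reduction to type $A$.

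\section{Fully commutative elements of type $\widetilde D$}\label{sec:fc}

An element of a Coxeter group is \emph{fully commutative} (FC) if its reduced expressions form a single class under commutations. Let $\FC(\Dn)$ be the set of these elements in type $\Dn$. By Stembridge's criterion \cite[Propositions 2.1 and 3.3]{Stem}, a word is a reduced expression of an FC element if and only if no sequence of commutations produces a factor $ss$, or a factor $sts$ with $s,t$ neighbors. Equivalently,
\begin{equation}
\text{any two occurrences of a letter enclose at least two occurrences of its neighbors.}\tag{$*$}
\end{equation}
Indeed, $(*)$ is invariant under commutations and excludes these factors, while two consecutive occurrences violating $(*)$ can be commuted into such a factor. We call a word satisfying $(*)$ an \emph{FC word}.

Place $s_0,s_1$ in \emph{column} $1$, the letter $s_i$ in column $i$ for $2\le i\le n$, and $s_{n+1},s_{n+2}$ in column $n+1$. Define the \emph{peaks}
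\[
\lambda_1=s_0s_1,\qquad \rho_{n+1}=s_{n+1}s_{n+2},\qquad
\lambda_j=s_j\lambda_{j-1}s_j,\qquad \rho_j=s_j\rho_{j+1}s_j\qquad(2\le j\le n),
\]
where the two letters of $\lambda_1$, and those of $\rho_{n+1}$, may always be taken in either order. The peaks are factors of the infinite \emph{zigzag}
\[
\zeta=\cdots\lambda_1\,s_2\cdots s_n\,\rho_{n+1}\,s_n\cdots s_2\,\lambda_1\,s_2\cdots,
\]
which satisfies $(*)$. We freely use reversal of words and the \emph{mirror} symmetry $s_i\leftrightarrow s_{n+2-i}$. In $\lambda_j$, the last occurrence of each letter is followed by at most one neighbor. Hence
\begin{equation}
\text{adding a letter of column at most $j$ at either end of $\lambda_j$ violates $(*)$.}\tag{$\dagger$}
\end{equation}

A word is \emph{narrow} if consecutive letters always lie in equal or adjacent columns, and \emph{wide} otherwise. A commutation in a narrow word can only exchange two letters of the same column, so these terms apply to FC elements.

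\begin{Definition}\label{def:families}
An FC element is in (PZZ) if it is narrow and has both factors $\lambda_1$ and $\rho_{n+1}$. Any other FC element is in (ALT), (LP), (RP) or (LRP) according as neither of $\lambda_2,\rho_n$, only $\lambda_2$, only $\rho_n$, or both occur as factors of its reduced expressions.
\end{Definition}

These are the five families of \cite[Definition 1.8]{BFS}. They are described there by the shape of the heap, and each shape has exactly the factors listed here.

We begin with the narrow elements. Consider triples $(g,\sigma,h)$, where $0\le g,h\le n+2$ and $\sigma$ is a possibly empty alternating word in $\bullet,\circ$. Such a triple is \emph{legal} if $g\ne0$ when $\sigma$ begins with $\bullet$, $g\neq n+2$ when $\sigma$ begins with $\circ$, and the same holds for $h$ and the last letter of $\sigma$. Given a legal triple, walk in the Coxeter graph from $s_g$ to $s_h$, making in order a \emph{stop} at $s_1$ for each $\bullet$ and at $s_{n+1}$ for each $\circ$, and using shortest paths in between. A stop may be an end of the walk. Let $z(g,\sigma,h)$ be the word that lists the vertices of the walk, with $\lambda_1$ or $\rho_{n+1}$ written in place of each stop.

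\begin{Proposition}\label{prop:narrow}
The narrow FC elements other than the identity are the $z(g,\sigma,h)$ with $(g,\sigma,h)$ legal.
\end{Proposition}

\begin{proof}
The word $z(g,\sigma,h)$ is a shortest path if $\sigma$ is empty, and a factor of $\zeta$ otherwise. So it is a narrow FC word.

Conversely, cut a nonempty narrow FC word between any two consecutive letters of the same column. Each cut splits a factor $\lambda_1$ or $\rho_{n+1}$. The parts are walks without backtracking in a tree, hence shortest paths. Suppose that a part next to a cut of $\lambda_1$ has both ends in column $1$. It is a single letter, because $\lambda_1s_2s_0$ and $\lambda_1s_2s_1$ violate $(*)$, and by $(\dagger)$ it has no cut on its other side. The mirror statement also holds.

Thus the two kinds of cuts alternate; let $\sigma$ record them. Moreover, if the word begins in the column of its first cut, then it begins with $\lambda_1$ or $\rho_{n+1}$, and we put $g=1$ or $g=n+1$ respectively. Otherwise let $s_g$ be its first letter. Define $h$ in the same way at the other end. The triple is legal and the word is $z(g,\sigma,h)$.
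\end{proof}

\begin{Lemma}\label{lem:peak}
Let $w$ be an FC word.
\begin{enumerate}
\item[(a)] If two consecutive occurrences of $s_j$, $2\le j\le n$, enclose no letter of column $j+1$, then the enclosed letters of columns less than $j$ spell $\lambda_{j-1}$. In particular, $\lambda_j$ becomes a factor after commutations.
\item[(b)] If $w$ is wide and has a factor $\lambda_j$, then it has no other letter in columns $1,\dots,j$, and $j<n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The enclosed letters of columns less than $j$ form an FC word $v$ with at least two letters in column $j-1$. It has a factor $\lambda_{j-1}$: this is clear for $j=2$, and follows by induction for $j>2$. By $(\dagger)$, $v=\lambda_{j-1}$.

(b) Suppose that there is another such letter, say after $\lambda_j$, and let $t$ be the first one. By $(\dagger)$ a neighbor of $t$ lies between $\lambda_j$ and $t$, so $t$ is in column $j$. If $j\ge2$, the mirror of (a) shows that the last letter of $\lambda_j$ and $t$ are the ends of a factor $\rho_j$. If $j=1$, at least two letters $s_2$ lie between $\lambda_1$ and $t$. The first two are the ends of a factor $\rho_2$, and $\lambda_1$ can be commuted up to it. In both cases we obtain a factor
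\[
Z=\lambda_1s_2\cdots s_n\rho_{n+1}.
\]

Everything after $Z$ is now forced. Consider the letter following $Zs_n\cdots s_i$, where $2\le i\le n+1$ and $i=n+1$ stands for $Z$ itself. Its column is less than $i$, by the mirror of $(\dagger)$. Each letter of column less than $i-1$ has been followed by just one neighbor since its occurrence in $Z$. So the next letter is in column $i-1$. After $Zs_n\cdots s_2$ and one of $s_0,s_1$, condition $(*)$ allows only the other one. This completes the mirror image of $Z$, and the argument repeats. The same holds to the left of $Z$. Hence $w$ is a factor of $\zeta$, contrary to its being wide.

Finally, if $j=n$, then all letters outside $\lambda_n$ lie in column $n+1$, and again $w$ is narrow.
\end{proof}

Call a word \emph{flat} if the letters of columns $i$ and $i+1$ alternate for $1\le i\le n$, the letters $s_0,s_1$ alternate, and the letters $s_{n+1},s_{n+2}$ alternate. In particular, a column next to an empty one has at most one letter. Flat words satisfy $(*)$: two occurrences of $s_i$, $2\le i\le n$, enclose a letter of each adjacent column, and two occurrences of $s_0$, say, enclose an $s_1$ and hence two letters $s_2$. A commutation in a flat word involves columns at distance at least $2$, so it preserves flatness.

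Let $u$ be wide and flat, with smallest column $j$ and largest column $j'\ge j+2$. If $s_0$ does not occur in $u$, then column $j$ consists of a single letter $s_j$; similarly for $s_{n+2}$ and $s_{j'}$. Choose $\eps,\eps'\in\{0,1\}$, with $\eps=0$ if $s_0$ occurs and $\eps'=0$ if $s_{n+2}$ occurs. Let $u^{\eps,\eps'}$ be obtained by replacing $s_j$ with $\lambda_j$ if $\eps=1$, and $s_{j'}$ with $\rho_{j'}$ if $\eps'=1$. These replacements respect commutations, so they are defined on elements.

\begin{Proposition}\label{prop:wide}
The wide FC elements are the elements $u^{\eps,\eps'}$.
\end{Proposition}

\begin{proof}
A peak is narrow, and it begins and ends in the column of the letter it replaces. So a replacement, or its inverse, preserves wideness. Two equal letters of $u^{\eps,\eps'}$ either lie in the same peak, or come from $u$ and enclose at least as many neighbors as they did there. Hence $u^{\eps,\eps'}$ satisfies $(*)$.

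Conversely, let $w$ be wide and FC. If some reduced expression has a factor $\lambda_j$, take $j$ maximal and replace this factor by $s_j$. By Lemma~\ref{lem:peak}(b), $j<n$ and $s_j$ is now the only letter in columns $1,\dots,j$. Two consecutive letters $s_{j+1}$ that enclose it also enclose a letter of column $j+2$, by Lemma~\ref{lem:peak}(a) and maximality. So $(*)$ still holds. Next do the mirror operation, which does not affect columns $1$ and $2$.

We obtain a wide FC word $u$ in which commutations produce neither $\lambda_1$ nor $\rho_{n+1}$. Two consecutive letters of a column of $u$ therefore enclose a letter of each adjacent column. For the inner columns this is Lemma~\ref{lem:peak}(a) and its mirror; in an end column the two letters would otherwise violate $(*)$ or form $\lambda_1$ or $\rho_{n+1}$. So adjacent columns alternate. Two consecutive letters of an end column then enclose exactly one neighbor, and are distinct by $(*)$. Thus $u$ is flat and $w=u^{\eps,\eps'}$.
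\end{proof}

\section{Decorated diagrams}\label{sec:diagrams}

We recall the diagram algebra of \cite{BFS24}, whose decoration rules are given in \cite[Section 2]{BFS}. Take the box $[\frac12,n+\frac52]\times[0,1]$, with north nodes $i=(i,1)$ and south nodes $i'=(i,0)$ for $1\le i\le n+2$. A \emph{diagram} $D$ consists of finitely many disjoint \emph{edges} in the box, namely curves that pair up the nodes, and loops. An edge that is not a loop is a \emph{north arc}, a \emph{south arc} or \emph{propagating}, according to its ends. The edge $\{i,i'\}$ is called \emph{vertical}, and $\ab(D)$ is the number of north arcs. Edges carry \emph{decorations} of two colors, $\bullet$ and $\circ$, subject to these rules.
\begin{enumerate}
\item[(D0)] There are no decorations if $\ab(D)=0$.
\item[(D1)] The edges can be deformed, staying disjoint, so that at the same time every $\bullet$ is on the left wall and every $\circ$ is on the right wall.
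\item[(D2)] If $\ab(D)=1$, the decorations have distinct heights, with those on the north arc highest and those on the south arc lowest. Read from top to bottom, they form maximal runs of one color, called \emph{strips}. The decorations of a loop lie in one strip.
\end{enumerate}
Diagrams are taken up to isotopy, which for $\ab(D)=1$ must preserve the strips and their order. The product $DD'$ is $D$ stacked on $D'$. Stacking cannot increase the number of propagating edges, so $\ab(DD')\ge\max(\ab(D),\ab(D'))$.

Let $\Ph$ be the quotient of the $\Zd$-algebra with the diagrams as basis by the following \emph{reductions}.
\begin{enumerate}
\item[(R1)] Delete two equal decorations that are adjacent on an edge.
\item[(R2)] If a loop has exactly one decoration, delete a decoration of that color from another edge.
\item[(R3)] Delete an undecorated loop and multiply by $\delta$.
\end{enumerate}
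When $\ab(D)=1$, the two decorations in (R1) or (R2) must lie in the same strip. A diagram that admits no reduction is \emph{irreducible}.

\begin{Lemma}\label{lem:basis}
The irreducible diagrams are a basis of $\Ph$.
\end{Lemma}

\begin{proof}
A reduction of $D$ is also a reduction of any product $ADB$. So the ideal of relations is spanned by the differences between diagrams and their reductions, and it suffices to show that every diagram has a unique fully reduced form. Reductions terminate, since each removes decorations or a loop. By Newman's lemma \cite{Newman}, it is enough to check that the results of any two reductions of a diagram can be reduced to a common one.

Deleting other decorations never separates two that are adjacent or in the same strip. So two reductions commute unless one deletes a decoration that the other uses. Two overlapping reductions (R1) have the same result, and so do two reductions (R2) deleting the same decoration. If (R2) deletes one member of a pair deleted by (R1), it can also delete the other.

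In the remaining case, a loop $A$ deletes the decoration of a loop $B$, while $B$ deletes a decoration $d$. If $d$ is not on $A$, then $A$ can complete both deletions in either order. If $d$ is on $A$, the two results agree once the undecorated loops are removed. Indeed, $A$ and $B$ both lie in the region touching their wall, and in the same strip if $\ab(D)=1$.
\end{proof}

Write $\lob$, $\loc$ and $\locb$ for the loops decorated by $\bullet$, $\circ$ and $\bullet\circ$. For $1\le i\le n+1$, the \emph{simple diagram} $D_i$ has the arcs $\{i,i+1\}$ and $\{i',(i+1)'\}$, all other edges vertical, and no decorations. Putting a $\bullet$ on both arcs of $D_1$ gives $D_0$, and putting a $\circ$ on both arcs of $D_{n+1}$ gives $D_{n+2}$. They generate the unital subalgebra $\DD$ of $\Ph$. For a word $w=s_{i_1}\cdots s_{i_k}$, set $D_w=D_{i_1}\cdots D_{i_k}$.

By (R2), both $D_0D_1$ and $D_1D_0$ equal $D_1$ with a loop $\lob$ added, and similarly on the right. All other instances of (d1)--(d3) hold for the $D_i$ as in type $A$, using (R1) to cancel two decorations that meet. Induction on $j$, using $D_jD_{j\pm1}D_j=D_j$, now gives
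\begin{equation}\label{eq:peak}
D_{\lambda_j}=D_j\cup\lob,\qquad D_{\rho_j}=D_j\cup\loc,
\end{equation}
where $\cup$ means that the loop is added in the region touching its wall.

\subsection{Admissible diagrams}

\begin{Definition}\label{def:adm}
An irreducible diagram $D$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every loop is $\lob$, $\loc$ or $\locb$.
\item[(A2)] Outside the loops $\lob$ and $\loc$, each color occurs an even number of times.
\item[(A3)] If $\ab(D)=1$, the propagating edges carry exactly the following decorations. A decoration of the north arc has a copy above all loops. A decoration of the south arc has a copy below all loops and below the first copy. The two copies are omitted if (R1) would cancel them.
\end{enumerate}
The set of admissible diagrams is denoted by $\ad$.
\end{Definition}

\begin{Definition}\label{def:dfam}
An admissible diagram is a PZZ-diagram if $\ab(D)=1$ and it has both loops $\lob$ and $\loc$. Any other admissible diagram has a \emph{left peak} if it has a loop $\lob$ and an undecorated edge $\{1,1'\}$, and a \emph{right peak} in the mirror situation. It is an ALT-, LP-, RP- or LRP-diagram according as it has no peak, only a left one, only a right one, or both.
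\end{Definition}

The \emph{marks} of an edge are its endpoints and its decorations. Put $\pos(i)=\pos(i')=i$, $\pos(\bullet)=1$ and $\pos(\circ)=n+2$. Let $|e|$ be the sum of $|\pos(m)-\pos(m')|$ over the consecutive marks $m,m'$ of $e$, read cyclically on a loop.

\begin{Definition}\label{def:length}
Let $D$ be admissible. Suppose first that $\ab(D)=1$ and that $D$ has $r\ge1$ loops and the arcs $\{i,i+1\}$, $\{k',(k+1)'\}$. Let $y=1$ or $n+1$ according as the highest loop is $\lob$ or $\loc$, and define $y'$ likewise from the lowest loop. The \emph{length} of $D$ is
\begin{equation}\label{eq:len1}
\ell(D)=|i-y|+(r-1)n+|y'-k|+r+1.
\end{equation}
In all other cases it is
\begin{equation}\label{eq:len2}
\ell(D)=\tfrac12\sum_e|e|+\eps(2p+1)+\eps'(2q+1).
\end{equation}
Here $\eps$ and $\eps'$ count the loops $\lob$ and $\loc$, while $p$ and $q$ count the undecorated vertical edges at consecutive nodes starting from node $1$ and from node $n+2$.
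\end{Definition}

\begin{Remark}
The extended abstract \cite{BFS24} lists necessary conditions for admissibility, and describes the families and the length of diagrams only in words. Condition (A3) and Definitions~\ref{def:dfam} and~\ref{def:length} are our explicit formulations, in terms of edges and decorations alone; we have not compared them with the corresponding formulas of \cite{BFS}. We read the condition in \cite{BFS24} on the left-to-right order of the colors as part of (D1). The algebra $\DD$, and hence the isomorphism statement, does not involve these definitions.
\end{Remark}

\begin{Proposition}\label{prop:a1}
The map $w\mapsto D_w$ is a bijection from the narrow FC elements onto the admissible diagrams with $\ab\le1$.
\end{Proposition}

\begin{proof}
The identity corresponds to the only irreducible diagram with $\ab=0$. An admissible diagram with $\ab=1$ has the north arc of a unique $D_g$ and the south arc of a unique $D_h$, decorations included. By (D1), it has no loop $\locb$, and each copy in (A3) lies on the propagating edge nearest to its wall. So the diagram is determined by $g$, $h$ and the sequence $\sigma$ of the colors of its loops; call it $T(g,\sigma,h)$. A diagram of this form is irreducible exactly when each loop is alone in its strip, that is, when $(g,\sigma,h)$ is legal.

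By Proposition~\ref{prop:narrow}, it remains to show that $D_{z(g,\sigma,h)}=T(g,\sigma,h)$. By \eqref{eq:peak}, the left side is the product of the simple diagrams along the walk, with one loop added at each stop. In this product the south arc of each factor shares exactly one node with the north arc of the next, so both become part of a propagating edge. Only the north arc of $D_g$ and the south arc of $D_h$ remain, and no further loop appears. The vertices $s_0$ and $s_{n+2}$ occur only at the ends of the walk, and they supply exactly the decorations in (A3).
\end{proof}

A wide word $w$ has two consecutive letters whose diagrams have a product with $\ab=2$. Hence $\ab(D_w)\ge2$.

\section{Slicing operation}\label{sec:slice}

For $0\le i\le n+2$, let $V_i$ be the vertical line of abscissa $i+\frac12$. The walls are $V_0$ and $V_{n+2}$. For $1\le i\le n+2$, \emph{slice} $i$ is the part of the box between $V_{i-1}$ and $V_i$. It contains the nodes $i$ and $i'$.

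\begin{Definition}[Slicing operation]
Using (D1), draw a diagram so that each decoration lies on a short segment of its edge along its wall, the edges avoid the walls elsewhere, and they cross the other lines $V_i$ transversally. Remove these segments and cut along all the lines. The edges fall into \emph{pieces}, whose ends on the lines are called \emph{crossings}. Each decoration gives two consecutive crossings on its wall. The drawing is \emph{taut} if no piece is closed or has both ends on the same line.
\end{Definition}

Call a diagram \emph{plain} if it is admissible, has $\ab\ge2$, and has no loop $\lob$ or $\loc$.

\begin{Lemma}\label{lem:taut}\
\begin{enumerate}
\item[(a)] Every plain diagram has a taut drawing.
\item[(b)] A diagram $D$ with a taut drawing is irreducible, and all its loops are $\locb$. The number of crossings on each line, and the line reached by the piece at each node (if any), depend only on $D$. The lines $V_1,\dots,V_{n+1}$ have $\sum_e|e|$ crossings in total.
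\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take a drawing with the fewest crossings. No piece is closed, since every loop is decorated. A piece with both ends on the same wall would give two equal adjacent decorations, or a loop $\lob$ or $\loc$. A piece with both ends on the same inner line cuts off a disc containing no node. An innermost such piece could be pushed across the line, removing two crossings.

(b) Between two consecutive marks, an edge of a taut drawing passes from slice to slice in a fixed direction. So it heads toward the next mark, and crosses once each inner line that separates the positions of the two marks, and no other inner line. The number of crossings on a wall is twice the number of decorations of its color. This proves the last two assertions.

It also shows that consecutive decorations have different colors, and that every loop meets both walls. A simple closed curve in the box meets the boundary in the cyclic order of the boundary, so the decorations $\bullet$ of a loop are consecutive. Hence every loop is $\locb$, and no reduction applies.
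\end{proof}

\begin{Proposition}\label{prop:flat}
The map $u\mapsto D_u$ is a bijection from the wide flat elements onto the plain diagrams. For every flat $u$, the product $D_u$ is irreducible as it stands, and $\ell(u)=\frac12\sum_e|e|$, the sum being over its edges.
\end{Proposition}

\begin{proof}
\emph{Codes.} Introduce letters $x_0,\dots,x_{n+2}$ and make in $u$ the substitution
\[
s_0\mapsto x_0x_1x_0,\qquad s_i\mapsto x_i\quad(1\le i\le n+1),\qquad s_{n+2}\mapsto x_{n+2}x_{n+1}x_{n+2}.
\]
For $1\le i\le n+2$, let $X_i$ be the subword of the result formed by the letters $x_{i-1}$ and $x_i$. Flatness says exactly that every $X_i$ alternates. Call \emph{code} any sequence $(X_1,\dots,X_{n+2})$ of alternating words in these pairs of letters such that $X_i$ and $X_{i+1}$ contain the same number $c_i$ of letters $x_i$, and the numbers $c_0$ and $c_{n+2}$ of letters $x_0$ and $x_{n+2}$ are even.

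Each code comes from exactly one flat element. Indeed, $X_1$ splits uniquely into blocks $x_0x_1x_0$ and $x_1$, which gives the letters of column $1$, and $X_{n+2}$ gives those of column $n+1$. For $i=2,\dots,n+1$ in turn, insert the letters of column $i$ among those of column $i-1$ as $X_i$ prescribes. This fixes the relative order of all noncommuting letters, so the word is unique up to commutations.

\emph{From a code to a drawing.} Stack the letters of the substituted word from top to bottom. Draw $x_i$ as $D_i$ for $1\le i\le n+1$. Draw $x_0$ as a detour of the first strand to the left wall, where it receives a $\bullet$, and draw $x_{n+2}$ symmetrically. This is a drawing of $D_u$ in which each letter $x_i$ has an upper and a lower crossing on $V_i$. If $X_i$ is empty, the only piece in slice $i$ joins $i$ to $i'$. Otherwise the pieces in slice $i$ join
\begin{itemize}
\item node $i$ to the upper crossing of the first letter of $X_i$;
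\item the lower crossing of each letter of $X_i$ to the upper crossing of the next;
\item the lower crossing of the last letter of $X_i$ to node $i'$.
\end{itemize}
Since every $X_i$ alternates, the drawing is taut, and Lemma~\ref{lem:taut}(b) applies. So $D_u$ is irreducible, it is plain if $u$ is wide, and $\sum_e|e|=2(c_1+\dots+c_{n+1})=2\ell(u)$. Moreover, $D_u$ determines every $c_i$ and the first letter of every nonempty $X_i$. An alternating word is determined by its length and first letter, so $D_u$ determines the code, and hence $u$.

\emph{From a drawing to a code.} Take a taut drawing of a plain diagram $D$. The number of crossings on $V_0$ is even, and the pieces in a slice pair up its two nodes and the crossings on its two sides. Hence each $V_i$ has an even number $2c_i$ of crossings. Group them in consecutive pairs from the top, and regard each pair as a letter $x_i$. On the walls these pairs are the decorations, so $c_0$ and $c_{n+2}$ are even by (A2).

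Consider slice $i$. If a piece joins $i$ to $i'$, it separates the two sides, so there is no other piece; let $X_i$ be empty. Otherwise, all pieces except those at the nodes run from side to side. They lie one above another, below the piece at $i$ and above the piece at $i'$. Suppose that the piece at $i$ ends on $V_i$; the other case is symmetric. It ends at the first crossing of $V_i$. The side-to-side pieces join crossing $k$ of $V_{i-1}$ to crossing $k+1$ of $V_i$ for $k=1,2,\dots$, and the one remaining crossing is joined to $i'$. This is the pattern listed above for the alternating word $X_i=x_ix_{i-1}x_i\cdots$ of length $c_{i-1}+c_i$.

Thus $(X_1,\dots,X_{n+2})$ is the code of a flat element $u$, whose drawing agrees with that of $D$ in every slice. So $D=D_u$, and $u$ is wide by Proposition~\ref{prop:a1}.
\end{proof}

\begin{Example}
Let $n=2$. Let $D$ have a north arc $\{1,2\}$ with a $\bullet$, a north arc $\{3,4\}$ with a $\circ$, one loop $\locb$, and undecorated south arcs $\{1',2'\}$ and $\{3',4'\}$. Then $(c_0,\dots,c_4)=(2,2,1,2,2)$. The pieces at nodes $1,2$ head left and those at nodes $3,4$ head right. The code is $(x_0x_1x_0x_1,\ x_1x_2x_1,\ x_3x_2x_3,\ x_4x_3x_4x_3)$, so $D=D_0D_4D_2D_1D_3$.
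\end{Example}

\section{Main results}

Since the simple diagrams satisfy (d1)--(d3), there is a surjective homomorphism of $\Zd$-algebras
\[
\tilde\theta_D:\TLD\to\DD,\qquad b_i\mapsto D_i.
\]
For $w\in\FC(\Dn)$, let $b_w$ be the product of the $b_i$ along a reduced expression of $w$, so that $\tilde\theta_D(b_w)=D_w$. We can now prove the main theorem of \cite{BFS24}.

\begin{Theorem}\
\begin{enumerate}
\item An FC element $w$ is in \textup{(ALT), (LP), (RP), (LRP)} or \textup{(PZZ)} if and only if $D_w$ is a diagram of the family with the same name.
\item We have $\ell(D_w)=\ell(w)$ for all $w\in\FC(\Dn)$.
\item The map $w\mapsto D_w$ is a bijection from $\FC(\Dn)$ onto $\ad$.
\item The $\Zd$-span of $\ad$ is the algebra $\DD$, and $\ad$ is a basis of it.
\item The homomorphism $\tilde\theta_D$ is an isomorphism.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Part 3.} Proposition~\ref{prop:a1} settles the narrow elements and the diagrams with $\ab\le1$. By Proposition~\ref{prop:wide}, the wide elements are the $w=u^{\eps,\eps'}$. By \eqref{eq:peak}, $D_w$ is $D_u$ with $\eps$ loops $\lob$ and $\eps'$ loops $\loc$ added.

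On the other hand, an irreducible diagram with $\ab\ge2$ and a loop $\lob$ has no other $\bullet$, by (R2), and similarly for $\circ$. So the admissible diagrams with $\ab\ge2$ are obtained, each exactly once, by taking a plain diagram, optionally adding $\lob$ if it has no $\bullet$, and optionally adding $\loc$ if it has no $\circ$. By Proposition~\ref{prop:flat}, the plain diagram is $D_u$ for a unique wide flat $u$. It has no $\bullet$ exactly when $u$ has no $s_0$, and no $\circ$ exactly when $u$ has no $s_{n+2}$. Thus these diagrams are exactly the $D_w$ with $w$ wide, and each determines $(u,\eps,\eps')$, hence $w$.

\emph{Parts 4 and 5.} A monomial in the $b_i$ that violates $(*)$ can be shortened by (d1)--(d3), so the $b_w$ span $\TLD$. Their images are linearly independent, by Part 3 and Lemma~\ref{lem:basis}. Hence $\tilde\theta_D$ is injective, and its image $\DD$ has the basis $\ad$.

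\emph{Parts 1 and 2 for wide elements.} Let $w=u^{\eps,\eps'}$, and let $j$ be the smallest column of $u$. Neither $w$ nor $D_w$ is of type PZZ. Suppose that $\eps=1$. In the code of $u$, the words $X_1,\dots,X_{j-1}$ are empty and $X_j$ is not, so $p=j-1$ in \eqref{eq:len2}. Replacing $s_j$ by $\lambda_j$ adds $2j-1=2p+1$ letters. With the mirror statement and Proposition~\ref{prop:flat}, this gives $\ell(w)=\ell(D_w)$.

It also shows that $D_w$ has a left peak exactly when $\eps=1$ and $j\ge2$. In that case $w$ has the factor $\lambda_2$. Otherwise the replacements create no letter $s_2$, so any two letters $s_2$ of $w$ enclose a letter of column $3$, and $\lambda_2$ cannot be a factor. Right peaks are symmetric.

\emph{Parts 1 and 2 for narrow elements.} The identity is of type ALT and has length $0$ on both sides. Let $w=z(g,\sigma,h)$, so that $D_w=T(g,\sigma,h)$, and let $r$ be the length of $\sigma$. If $r=0$, then $w$ is a shortest path. It is therefore flat, and Proposition~\ref{prop:flat} gives $\ell(w)=\ell(D_w)$. If $r\ge1$, the walk has $|i-y|+(r-1)n+|y'-k|+1$ vertices, in the notation of \eqref{eq:len1}, and each of the $r$ stops adds one letter. So again $\ell(w)=\ell(D_w)$.

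Both $w$ and $D_w$ are of type PZZ exactly when $r\ge2$. For $r\le1$, the factor $\lambda_2$ occurs in $w$ exactly when $\sigma=\bullet$ and $g,h\ge2$. This is also the condition for $T(g,\sigma,h)$ to have a loop $\lob$ and an undecorated edge $\{1,1'\}$. Right peaks are again symmetric.
\end{proof}

\end{document}
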